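\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\Hom}{Hom}

\title{A Magnus theorem for most groups with few relators\\ and many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has the Magnus property if each of its elements is determined, up to conjugation and inversion, by its normal closure. We prove that a group given by a fixed number of random relators of length $L$ in $n$ generators has this property with probability tending to $1$, provided that $n^2\leqslant L\leqslant e^{cn}$. Moreover, adding to such a group any further relator which is not a proper power gives an aspherical presentation of a locally indicable group. Both statements follow from a deterministic criterion, whose proof combines the method of Magnus with the Borsuk--Ulam theorem.
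\end{abstract}

\section{Introduction}

The theory of one-relator groups begins with the Freiheitssatz and with the following companion result.

\begin{thm}[Magnus \cite{M}]\label{free}
If two elements $r,s$ of a free group have the same normal closure, then $r$ is conjugate to $s^{\pm1}$.
\end{thm}

A group for which this statement is true is said to have \emph{the Magnus property}. Bogopolski \cite{B} and Howie \cite{H4} established it for closed orientable surface groups. Bogopolski and Sviridov \cite{BS} proved it for one-relator groups with a relator $[a,b]uv$, where $u,v$ are nontrivial words in disjoint sets of further generators. This covers the nonorientable surfaces of genus at least $4$, and genus $3$ was settled by Feldkamp \cite{F1}. The property is preserved by free products of locally indicable groups (Edjvet \cite{E}), and by amalgamating a locally indicable group with $F(a,b)$ along $[a,b]$ (Feldkamp \cite{F2}). It holds in towers over free groups, but fails in some limit groups (Louder and Touikan \cite{LT}).

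The positive results just listed depend on a free or abelian splitting of the group. On the other hand, many hyperbolic one-relator groups do not have the Magnus property \cite{B}. Even small cancellation is of no help. For $k\geqslant3$ the presentation
$$\Big\langle x,y_1,\dots,y_k\ \Big|\ x=\prod_{i=1}^k y_i^{-1}x^2y_i\Big\rangle$$
satisfies $C'(1/6)$, and $x$ has the same normal closure as $x^2$, although the abelianization shows that $x$ is not conjugate to $x^{\pm2}$. It is natural to ask which behaviour is typical. Our main result answers this when the number of generators is at least logarithmic in the length of the relators.

\begin{mainthm}
For every $m\geqslant1$ there is $c>0$ with the following property. Let $n=|X|$ be sufficiently large, let $n^2\leqslant L\leqslant e^{cn}$, and let $w_1,\dots,w_m$ be independent, uniformly distributed, cyclically reduced words of length $L$ over $X$. Then, with probability at least $1-e^{-cn}$, the group $G=\langle X\mid w_1,\dots,w_m\rangle$ satisfies the following.
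\begin{enumerate}
\item[\rm(1)] Any two elements of $G$ with the same normal closure are conjugate up to inversion.
\item[\rm(2)] If $r\in G$ is nontrivial and is not a proper power in $G$, then $G/\ncl r$ is locally indicable, and the presentation $\langle X\mid w_1,\dots,w_m,r\rangle$ is aspherical.
\end{enumerate}
\end{mainthm}

Here a presentation is aspherical if its $2$--complex is, and a group is locally indicable if each nontrivial finitely generated subgroup maps onto $\Z$. Statement (2) extends to $G$ the theorems of Lyndon \cite{L} and Brodskii \cite{Br} on one-relator quotients of free groups. We stress that $r$ is not random. It is chosen after the $w_j$, it may be arbitrarily long, and it may overlap heavily with itself and with the $w_j$. For $m=1$ we learn that a two-relator group with one random relator is torsion-free of cohomological dimension at most $2$, for \emph{every} second relator which is not a proper power in $G$.

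Randomness is used only to verify a condition on the presentation, which we now describe. Let $G=\langle X\mid w_1,\dots,w_m\rangle$ be any finite presentation and let $\varphi\in\Hom(G,\R)$. The \emph{height} of an occurrence $p$ of a generator $x$ in $w_j$ is
$$h_\varphi(p)=\varphi(u)\ \text{ if } w_j=u\,x\,v,\qquad h_\varphi(p)=\varphi(ux^{-1})\ \text{ if } w_j=u\,x^{-1}v,$$
where the displayed letter is the one at $p$. Given $\theta\in\R^m$, we call $p$ a \emph{$(\varphi,\theta)$--peak} if $x$ occurs in $w_j$ at least twice and
$$h_\varphi(p)-\theta_j>h_\varphi(q)-\theta_i$$
for each $i$ and each occurrence $q\neq p$ of $x$ in $w_i$. For $m=1$ the vector $\theta$ plays no role, and a peak is the unique highest occurrence of some repeated generator.

\begin{thm}\label{criterion}
Suppose that there are a subspace $V\leqslant\Hom(G,\R)$ of dimension $4m+2$ and a continuous map $\theta\colon V\setminus\{0\}\to\R^m$ such that, for each nonzero $\varphi\in V$, each relator contains a $(\varphi,\theta(\varphi))$--peak. Then $G$ satisfies {\rm(1)} and {\rm(2)}.
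\end{thm}

This also gives examples with a fixed number of generators and an arbitrarily long relator. A \emph{gap} of a generator $y$ is a linear functional $\varphi\mapsto h_\varphi(p)-h_\varphi(q)$ on $\Hom(G,\R)$, where $p\neq q$ are occurrences of $y$.

\begin{cor}\label{gaps}
Let $G=\langle X\mid w\rangle$, and let $Y$ be a set of generators, each occurring in $w$ at least twice. Suppose that however one gap is chosen for each $y\in Y$, the chosen gaps span a space of dimension at least $6$. Then $G$ satisfies {\rm(1)} and {\rm(2)}.
\end{cor}

For instance, it is enough that six generators occur exactly twice and have linearly independent gaps. Nothing else is required of $w$.

The rewriting in an infinite cyclic cover is due to Magnus, and our filtration of the cover is modelled on the one in \cite{BS}. The difficulty lies with elements $r$ which occupy fewer levels of the cover than a relator does. Feldkamp \cite{F1} deals with a similar difficulty for the relator $[a,b]u$, and it is related to the exceptional intersections of Magnus subgroups studied by Collins \cite{C}. Unique highest occurrences come from Brown's criterion \cite{Bn}, and were applied to random groups by Sapir and \v Spakulov\'a \cite{SS} and by Kielak, Kropholler and Wilkes \cite{KKW}. The new step is to choose the cover, depending on $r$, so that each relator passes three times between its top and its bottom. We find this cover by the Borsuk--Ulam theorem, in the way equioscillating functions are found in approximation theory (see \cite{P}).

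Our results leave two cases open. They do not reach the usual few-relator model, in which $n$ is fixed and $L\to\infty$. They also need first Betti number at least $6$, so they do not recover the theorems on surfaces of small genus.

\medskip
\noindent\textbf{Problems}\quad (1) For which fixed $n$ does a random $n$--generator one-relator group have the Magnus property with probability tending to $1$ as $L\to\infty$?

(2) What is the smallest dimension of $V$ for which Theorem \ref{criterion} is true?
\medskip

In Section \ref{reduction} we reduce Theorem \ref{criterion} and Corollary \ref{gaps} to Proposition \ref{key}. Section \ref{letters} describes the cover as a union of free groups, and Section \ref{quotients} contains the central Lemma \ref{embed} on the quotients of these groups. Proposition \ref{key} is proved in Section \ref{proofkey}, and the Main Theorem in Section \ref{random}.

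\section{Some reduction}\label{reduction}

We write $F(T)$ for the free group on a set $T$, and $\ncl g$ for the normal closure of $g$. Throughout, $G=\langle X\mid w_1,\dots,w_m\rangle$ with $X$ finite.

No occurrence is both a $(\varphi,\theta)$--peak and a $(-\varphi,\theta')$--peak. Indeed, it would be both higher and lower than another occurrence of its generator in the same relator.

\begin{defn}\label{osc}
A homomorphism $\varphi\colon G\to\Z$ is \emph{oscillating} if there are $\theta,\theta'\in\Z^m$ such that each $w_j$ contains occurrences $p_1,q_1,p_2,q_2,p_3,q_3$, in this cyclic order, where the $p_i$ are $(\varphi,\theta)$--peaks and the $q_i$ are $(-\varphi,\theta')$--peaks.
\end{defn}

\begin{prop}\label{key}
Let $\varphi\colon G\to\Z$ be oscillating, and let $r$ be a nontrivial element of its kernel.
\begin{enumerate}
\item[\rm(a)] If $\ncl s=\ncl r$, then $s$ is conjugate to $r^{\pm1}$.
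\item[\rm(b)] If $r$ is not a proper power in $G$, then $G/\ncl r$ is locally indicable and the presentation $\langle X\mid w_1,\dots,w_m,r\rangle$ is aspherical.
\end{enumerate}
\end{prop}

Theorem \ref{criterion} is immediate from this proposition and the next lemma.

\begin{lem}\label{BU}
Under the hypothesis of Theorem \ref{criterion}, every $r\in G$ lies in the kernel of an oscillating homomorphism.
\end{lem}

\begin{proof}
Let $S$ be the unit sphere of $V$, which has dimension $4m+1$. Let $p$ be an occurrence of $x$ in $w_j$. If $x$ occurs in $w_j$ only once, put $f_p=0$. Otherwise put
$$f_p(\varphi)=\max\Big\{0,\ \min_{i,\,q}\big(h_\varphi(p)-\theta_j(\varphi)-h_\varphi(q)+\theta_i(\varphi)\big)\Big\},$$
where $q\neq p$ runs over the occurrences of $x$ in $w_i$. The function $f_p$ is continuous on $S$, and is positive exactly when $p$ is a $(\varphi,\theta(\varphi))$--peak. By hypothesis the sum of these functions over the occurrences in $w_j$ is everywhere positive. Let $\mu_p$ be $f_p$ divided by this sum, and put
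$$\nu_p(\varphi)=\mu_p(\varphi)-\mu_p(-\varphi).$$
At most one of the two terms is nonzero. So for each $j$ the numbers $\nu_p(\varphi)$, $p\in w_j$, have sum $0$ and do not all vanish.

Place the occurrences in $w_j$ on a circle in their cyclic order, at distinct angles $\vartheta_p$. Consider the functions
$$\varphi(r),\qquad \sum_{p\in w_j}\nu_p(\varphi)\cos k\vartheta_p,\qquad \sum_{p\in w_j}\nu_p(\varphi)\sin k\vartheta_p\qquad(1\leqslant j\leqslant m,\ k=1,2).$$
These are $4m+1$ continuous odd functions on $S$. By the Borsuk--Ulam theorem they have a common zero $\varphi$. Thus $\sum_{p\in w_j}\nu_p(\varphi)\,\tau(\vartheta_p)=0$ for every trigonometric polynomial $\tau$ of degree at most $2$.

It follows, by the classical argument of Sturm and Hurwitz, that the nonzero $\nu_p(\varphi)$, $p\in w_j$, change sign at least six times around the circle. Otherwise they change sign two or four times. Choose an angle $\gamma_i$, different from all $\vartheta_p$, at each change of sign. Then $\tau(\vartheta)=\prod_i\sin\frac{\vartheta-\gamma_i}2$ has degree at most $2$, and the nonzero terms $\nu_p(\varphi)\tau(\vartheta_p)$ all have the same sign, a contradiction.

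So the real triple $(\varphi,\theta(\varphi),\theta(-\varphi))$ has the peaks required in Definition \ref{osc}, and $\varphi(r)=0$. Once the six occurrences in each relator are fixed, these conditions, together with $\varphi(w_j)=0$, are homogeneous linear equations and strict inequalities with integer coefficients in $(\varphi,\theta,\theta')$. They have a real solution, hence an integral one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
If $w$ has no peak for $\varphi$, then $\varphi$ annihilates some gap of each $y\in Y$. Such $\varphi$ lie in finitely many subspaces of codimension at least $6$. A generic $6$--dimensional subspace $V$ meets each of them trivially, and Theorem \ref{criterion} applies.
\end{proof}

\section{Upper and lower letters}\label{letters}

Fix an oscillating $\varphi$, together with $\theta,\theta'$ and the six occurrences in each relator. Write $h=h_\varphi$. Put $H=G*\langle t\rangle$, extend $\varphi$ by $\varphi(t)=1$, and let $N$ be the kernel of $\varphi$ in $H$. Define the \emph{letters}
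$$x_i=t^i\,x\,t^{-i-\varphi(x)}\qquad(x\in X,\ i\in\Z).$$
Let $W_{j,k}$ be the word obtained from $w_j$ by replacing each occurrence $p$ of $x^{\pm1}$ with $x_{h(p)+k}^{\pm1}$. It represents $t^kw_jt^{-k}$. By the Reidemeister--Schreier method,
$$N=\langle\, x_i\ (x\in X,\ i\in\Z)\mid W_{j,k}\ (1\leqslant j\leqslant m,\ k\in\Z)\,\rangle.$$
In this section and the next, \emph{relator} means one of the $W_{j,k}$.

For $x\in X$ put
$$\omega(x)=\max_{i,\,q}\big(h(q)-\theta_i\big),\qquad \alpha(x)=\min_{i,\,q}\big(h(q)+\theta'_i\big),$$
where $q$ runs over the occurrences of $x$ in $w_i$. If $x$ does not occur at all, put $\omega(x)=\alpha(x)=0$. We assign to each letter two integers,
$$\tp(x_i)=i-\omega(x),\qquad \bt(x_i)=i-\alpha(x).$$
For a relator $W$, let $\tp(W)$ be the maximum of $\tp(y)$ and $\bt(W)$ the minimum of $\bt(y)$ over its letters $y$. Since $w_j$ contains peaks of both kinds, $\tp(W_{j,k})=k+\theta_j$ and $\bt(W_{j,k})=k-\theta'_j$.

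The letters of $W$ at $p_1,p_2,p_3$ will be called its \emph{upper letters}, and those at $q_1,q_2,q_3$ its \emph{lower letters}. The definition of a peak gives the following.
\begin{enumerate}
\item[(U)] An upper letter $y$ of $W$ satisfies $\tp(y)=\tp(W)$. It occurs exactly once in $W$, and it occurs in no other relator $W'$ with $\tp(W')\leqslant\tp(W)$.
\item[(L)] A lower letter $u$ of $W$ satisfies $\bt(u)=\bt(W)$. It occurs exactly once in $W$, and it occurs in no other relator $W'$ with $\bt(W')\geqslant\bt(W)$.
\end{enumerate}
In particular the six letters are distinct. The whole situation is symmetric under replacing $\varphi$ by $-\varphi$, which exchanges top and bottom.

For arbitrary integers $a,b$, where we allow $b<a$, put
$$X_{a,b}=\{y\mid \bt(y)\geqslant a,\ \tp(y)\leqslant b\},\qquad
N_{a,b}=\langle X_{a,b}\mid W \text{ with } \bt(W)\geqslant a,\ \tp(W)\leqslant b\rangle.$$
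The set $X_{a,b}$ is finite, and it is empty when $b-a$ is sufficiently negative.

\begin{lem}\label{freefactor}
Each $N_{a,b}$ is free, and the natural maps identify $N_{a,b-1}$ and $N_{a+1,b}$ with free factors of it. Hence $N$ is the union of its subgroups $N_{a,b}$.
\end{lem}

\begin{proof}
To pass from $N_{a,b-1}$ to $N_{a,b}$ we add some letters and some relators, all with top equal to $b$. Choose one upper letter in each added relator. By (U), it is one of the added letters, it occurs once in that relator, and it occurs in no other added relator. Eliminating the chosen letters, we see that $N_{a,b}$ is the free product of $N_{a,b-1}$ and the free group on the remaining added letters. The statement about $N_{a+1,b}$ is symmetric, and freeness follows by induction on $b-a$.
\end{proof}

\begin{defn}
A nontrivial element $\rho\in N_{0,d}$ is \emph{special of width $d$} if it is not a proper power in $N_{0,d}$, and no conjugate of $\rho$ in $H$ lies in a subgroup $N_{a,b}$ with $b-a<d$.
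\end{defn}

\begin{lem}\label{special}
Every nontrivial $r\in N$ is conjugate in $H$ to a positive power of a special element.
\end{lem}

\begin{proof}
Choose a conjugate of $r$ lying in some $N_{a,b}$ with $d=b-a$ minimal. Conjugating by a power of $t$, we may assume that $a=0$. Write this conjugate as $\rho^k$, where $k\geqslant1$ and $\rho$ is not a proper power in the free group $N_{0,d}$. By the minimality of $d$, the element $\rho$ is special.
\end{proof}

\section{The structure of some quotients of $N_{a,b}$}\label{quotients}

Let $A$ be a subgroup of some group. We call an element of this group \emph{admissible over $A$} if it is not conjugate into $A$ and is not a proper power. We need the following known facts.

\begin{thm}\label{howie}
Let $A$ be locally indicable, let $T$ be a finite set, and let $R\in A*F(T)$ be admissible over $A$. Then $(A*F(T))/\ncl R$ is locally indicable, and $A$ embeds in it naturally. Moreover, attaching a $2$--cell along $R$ to the wedge of a $K(A,1)$ and $|T|$ circles gives an aspherical complex.
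\end{thm}

If $R$ is not conjugate into $F(T)$, the embedding is the Freiheitssatz of Brodskii, Howie and Short \cite[Theorem 4.3]{H1}, local indicability is \cite[Theorem 4.2]{H2}, and asphericity is proved in \cite{H3}. Otherwise the quotient is the free product of $A$ and a torsion-free one-relator group, and \cite{Br,L} apply.

We also recall cyclic normal forms. An element of $B*F(T)$ which is not conjugate into $B$ is conjugate to a product
\begin{equation}\label{nf}
y_1^{\varepsilon_1}b_1\cdots y_k^{\varepsilon_k}b_k\qquad(k\geqslant1,\ y_i\in T,\ \varepsilon_i=\pm1,\ b_i\in B)
\end{equation}
in which $b_i\neq1$ whenever $y_{i+1}=y_i$ and $\varepsilon_{i+1}=-\varepsilon_i$. Indices are taken modulo $k$. Conversely, such a product is not conjugate into $B$, and it is a proper power exactly when the cyclic sequence $(y_i,\varepsilon_i,b_i)$ has a period smaller than $k$. In particular:
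\begin{enumerate}
\item[$(*)$] If $C\leqslant A$ and $T_1\subseteq T_0$, then an element of $C*F(T_1)$ which is admissible over $C$ is, as an element of $A*F(T_0)$, admissible over $A$.
\end{enumerate}

\begin{lem}\label{subst}
Let $A\leqslant B$, let $\lambda\colon B\to\Q$ be a homomorphism, and let $f,g\in B$ be such that $\lambda(f)$ and $\lambda(g)$ are nonzero and distinct. Let
$$\psi\colon B*F(x,z)\to B*\langle z\rangle$$
fix $B$ and $z$ and send $x$ to $fzg$. Suppose that $R\in(\ker\lambda)*F(x,z)$ is admissible over $A$ in $B*F(x,z)$. Then $\psi(R)$ is admissible over $A$ in $B*\langle z\rangle$.
\end{lem}

\begin{proof}
If $R$ is conjugate to an element of $B$, then $\psi(R)$ is conjugate to the same element. The assertion follows, since $B*\langle z\rangle$ is a subgroup of $B*F(x,z)$.

Otherwise we may assume that $R$ has the form \eqref{nf}, with $y_i\in\{x,z\}$ and $b_i\in\ker\lambda$. Substituting $fzg$ for $x$, we find that $\psi(R)$ is conjugate to
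\begin{equation}\label{nf2}
z^{\varepsilon_1}c_1\cdots z^{\varepsilon_k}c_k.
\end{equation}
Here $c_i$ is $b_i$ multiplied on the left by one of $1,g,f^{-1}$, according to $y_i^{\varepsilon_i}$, and on the right by one of $1,f,g^{-1}$, according to $y_{i+1}^{\varepsilon_{i+1}}$. Put $\beta=\lambda(f)$ and $\gamma=\lambda(g)$. The following table lists $\lambda(c_i)$. Its rows correspond to $(\varepsilon_i,\varepsilon_{i+1})$ and its columns to $(y_i,y_{i+1})$.
$$\begin{array}{c|cc|cc}
 & (z,z) & (x,x) & (x,z) & (z,x)\\ \hline
(+,+) & 0 & \beta+\gamma & \gamma & \beta\\
(-,-) & 0 & -\beta-\gamma & -\beta & -\gamma\\
(+,-) & 0 & 0 & \gamma & -\gamma\\
(-,+) & 0 & 0 & -\beta & \beta
\end{array}$$

Suppose that $\varepsilon_{i+1}=-\varepsilon_i$. If $y_i\neq y_{i+1}$, then $\lambda(c_i)\neq0$. If $y_i=y_{i+1}$, then $c_i$ is conjugate to $b_i\neq1$. Hence \eqref{nf2} is a cyclic normal form, and $\psi(R)$ is not conjugate into $B$.

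In each row, each of the last two entries differs from the other three. So $\varepsilon_i,\varepsilon_{i+1}$ and $c_i$ determine whether $y_i=y_{i+1}$, and when $y_i\neq y_{i+1}$ they determine both letters. Therefore either the sequence $(y_i)$ is constant, or it is determined by the cyclic sequence $(\varepsilon_i,c_i)$. In both cases a period of $(\varepsilon_i,c_i)$ is a period of $(y_i)$, and then also of $(b_i)$. As $R$ is not a proper power, neither is $\psi(R)$.
\end{proof}

Now fix a special element $\rho$ of width $d$, and a word over $X_{0,d}$ representing it. Shifting the subscripts gives words $\rho_i$ over $X_{i,i+d}$ which represent $t^i\rho t^{-i}$. Put
$$Q_{a,b}=N_{a,b}/\ncl{\rho_i\mid a\leqslant i\leqslant b-d}.$$
For $b-a\geqslant d$ we also consider the group in which the last of these relations is omitted,
$$P_{a,b}=N_{a,b}/\ncl{\rho_i\mid a\leqslant i<b-d}.$$
By Lemma \ref{freefactor}, $P_{a,b}$ is the free product of $Q_{a,b-1}$ and a free group of finite rank. Clearly $Q_{a,b}=P_{a,b}/\ncl{\rho_{b-d}}$.

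\begin{lem}\label{embed}
For all integers $a,b$ the following statements hold.
\begin{enumerate}
\item[\rm(i)] The group $Q_{a,b}$ is locally indicable.
\item[\rm(ii)] The natural maps $Q_{a,b-1}\to Q_{a,b}$ and $Q_{a+1,b}\to Q_{a,b}$ are injective.
\item[\rm(iii)] If $b-a\geqslant d$, then the image of $\rho_{b-d}$ in $P_{a,b}$ is admissible over $Q_{a,b-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $b-a$, proving at the same time the mirror image of (iii), in which top and bottom are exchanged. If $b-a<d$, then $Q_{a,b}=N_{a,b}$ and we apply Lemma \ref{freefactor}. If $b-a\geqslant d$, then (iii) and Theorem \ref{howie} give (i) and the first half of (ii). The mirror image of (iii) gives the second half. By symmetry it remains to prove (iii).

For $b-a=d$ we have $P_{a,b}=N_{a,b}$ and $Q_{a,b-1}=N_{a,b-1}$, and (iii) holds because $\rho$ is special. So let $b-a>d$, and put
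$$A=Q_{a,b-1},\qquad C=Q_{a+1,b-1},\qquad T=X_{a,b}\setminus X_{a,b-1}.$$
By induction $C\leqslant A$. The group $P_{a,b}$ is the quotient of $A*F(T)$ by the relators $W$ with $\tp(W)=b$ and $\bt(W)\geqslant a$. Call such a relator \emph{old} if $\bt(W)>a$, and \emph{new} if $\bt(W)=a$. We impose these relators in two steps, and denote by $R$ the image of $\rho_{b-d}$ in the current group.

\medskip\noindent\textbf{Step 1: the old relators.}\quad
Use each old relator to eliminate one of its upper letters. This gives a group $A*F(T_0)$ with $T_0\subseteq T$. The same eliminations show that $P_{a+1,b}=C*F(T_1)$, where $T_1=T_0\cap X_{a+1,b}$, and the natural map from this group to $A*F(T_0)$ is the inclusion. By (iii) for the pair $(a+1,b)$ and by $(*)$, the element $R$ is admissible over $A$. It is represented by a word over $X_{a+1,b-1}\cup T_1$, and such a word contains no lower letter of a new relator. By (U), the new relators contain no eliminated letter.

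\medskip\noindent\textbf{Step 2: the new relators.}\quad
We impose them one at a time, keeping the following properties:
\begin{itemize}
\item the current group is $A*F(T')$ with $T'\subseteq T_0$, and the remaining new relators are words over $X_{a,b-1}\cup T'$;
\item $R$ is admissible over $A$;
\item $R$ is represented by a word over $X_{a,b-1}\cup T'$ which contains no lower letter of a remaining new relator.
\end{itemize}
They hold after Step 1. Let $W$ be the next new relator. Denote its upper and lower letters by $y_1,u_1,y_2,u_2,y_3,u_3$, in cyclic order. Replacing some $u_i$ by their inverses, we may assume that each $u_i$ has exponent $1$ in $W$. For a word $v$, let $[v]\in\Q^3$ be the vector of its exponent sums in $u_1,u_2,u_3$.

Consider the defining relations of $A$. By (L), none of those of the form $W_{j,k}$ contains any $u_i$. The words $\rho_l$ with $l>a$ do not contain them either, since $\bt(u_i)=a$. The only other defining relation is $\rho_a$. Therefore every linear functional $\lambda$ on $\Q^3$ which vanishes on $[\rho_a]$ defines a homomorphism $v\mapsto\lambda([v])$ from $A*F(T')$ to $\Q$.

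Let $e_1,e_2,e_3$ be the standard basis of $\Q^3$. The six vectors
$$e_1,\quad e_2+e_3,\quad e_1-e_2-e_3\qquad\text{and}\qquad e_2,\quad e_3+e_1,\quad e_2-e_3-e_1$$
are pairwise nonproportional. So one of the two triples contains no multiple of $[\rho_a]$. After a cyclic renumbering we may assume that it is the first. Choose $\lambda$ vanishing on $[\rho_a]$ and on no vector of this triple.

A cyclic permutation of $W$ has the form $y_1^{\varepsilon}f\,y_2^{\delta}g$, where $[f]=e_1$ and $[g]=e_2+e_3$. Put
$$x=y_1^{-\varepsilon},\qquad z=y_2^{\delta},\qquad B=A*F(T'\setminus\{y_1,y_2\}).$$
Then the current group is $B*F(x,z)$, the words $f$ and $g$ represent elements of $B$, and the relation $W=1$ reads $x=fzg$. The values of $\lambda$ on $f$ and $g$ are nonzero and distinct. Since the word representing $R$ contains no $u_i$, we have $R\in(\ker\lambda|_B)*F(x,z)$. By Lemma \ref{subst}, $R$ remains admissible over $A$ in the quotient $B*\langle z\rangle=A*F(T'\setminus\{y_1\})$.

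By (U), the other new relators do not contain $y_1$. By (L), the words $f$ and $g$ contain no lower letter of another new relator. So the three properties are preserved. When all new relators have been imposed, the current group is $P_{a,b}$, and (iii) follows.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

We keep the notation of Sections \ref{letters} and \ref{quotients}.

\medskip\noindent\textbf{Claim}\quad{\sl If $\rho$ is special, then $H/\ncl\rho$ is locally indicable, and the presentation $\langle X,t\mid w_1,\dots,w_m,\rho\rangle$ is aspherical.}

\begin{proof}
The kernel of $\varphi$ in $H/\ncl\rho$ is $N/\ncl{\rho_i\mid i\in\Z}$, which is the direct limit of the groups $Q_{a,b}$. By Lemma \ref{embed} it is a directed union of locally indicable groups. So it is locally indicable, and so is its extension $H/\ncl\rho$ by $\Z$.

Let $Z_{a,b}$ be the complex of our presentation of $Q_{a,b}$. It is a point when $b-a$ is sufficiently negative. Collapsing the new cells $W_{j,k}$ through their upper letters, we see that $Z_{a,b}$ is homotopy equivalent to the wedge of $Z_{a,b-1}$ and some circles, with one further $2$--cell attached along $\rho_{b-d}$ if $b-a\geqslant d$. By Lemma \ref{embed}, Theorem \ref{howie} and induction, every $Z_{a,b}$ is aspherical. Hence their union is aspherical. This union is homotopy equivalent to the infinite cyclic cover, defined by $\varphi$, of the complex of $\langle X,t\mid w_1,\dots,w_m,\rho\rangle$.
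\end{proof}

The homotopy type of the last complex depends only on the conjugacy class of $\rho$ in $H$, and not on the word chosen to represent it. Let $r\in G$ be nontrivial with $\varphi(r)=0$. By Lemma \ref{special}, $r$ is conjugate in $H$ to $\rho^k$, where $k\geqslant1$ and $\rho$ is special, say of width $d$.

We prove (b). The retraction $H\to G$ which kills $t$ shows that $r$ is a $k$--th power in $G$. Hence $k=1$ and $H/\ncl\rho=(G/\ncl r)*\langle t\rangle$. The complex in the Claim is homotopy equivalent to the wedge of a circle and the complex of $\langle X\mid w_1,\dots,w_m,r\rangle$. Both assertions of (b) follow.

We prove (a). The element $s$ is nontrivial and $\varphi(s)=0$. So $s$ is conjugate in $H$ to $\sigma^l$, where $l\geqslant1$ and $\sigma$ is special, say of width $e$. We have $\sigma^l\in\ncl\rho$, and $H/\ncl\rho$ is torsion-free by the Claim. Hence $\sigma\in\ncl\rho$.

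By Lemma \ref{embed}(ii), the group $Q_{0,e}$ defined by $\rho$ embeds in $H/\ncl\rho$. Therefore the nontrivial element $\sigma$ of $N_{0,e}$ becomes trivial in $Q_{0,e}$. This forces $e\geqslant d$, since otherwise $Q_{0,e}=N_{0,e}$. Exchanging the roles of $r$ and $s$, we obtain $e=d$.

Now $Q_{0,d}=N_{0,d}/\ncl\rho$, so $\sigma$ lies in the normal closure of $\rho$ in $N_{0,d}$. Symmetrically, $\rho$ lies in the normal closure of $\sigma$ in $N_{0,d}$. This group is free, so $\sigma$ is conjugate to $\rho^{\pm1}$ by Theorem \ref{free}. Thus $\rho^k$ and $\rho^l$ have the same normal closure in $H$.

It remains to see that $k=l$. Regard $\rho$ as a word over $X\cup\{t\}$, and let $M$ be the normal closure of $w_1,\dots,w_m,\rho$ in $F(X\cup\{t\})$. The relation module of an aspherical presentation is free on its defining words. So there is a conjugation invariant homomorphism $M\to\Z$ which sends $\rho$ to $1$ and each $w_j$ to $0$. Since $\rho^l$ is a product of conjugates of $\rho^{\pm k}$ and of the $w_j^{\pm1}$, the number $k$ divides $l$. Likewise $l$ divides $k$.

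Hence $s$ is conjugate to $r^{\pm1}$ in $H$. Applying the retraction $H\to G$, we see that they are conjugate in $G$. \qed

\section{Proof of the Main Theorem}\label{random}

We verify the hypothesis of Theorem \ref{criterion}. A random reduced word is cyclically reduced with probability at least $1/2$. So we may take the $w_j$ to be independent uniform reduced words, at the cost of a factor $2^m$ in the probability of failure. Each $w_j$ is then produced letter by letter, every letter after the first being uniform among the $2n-1$ allowed ones. All constants below depend only on $m$, and $n$ is large.

Put $D=5m+2$. Choose disjoint sets $X_1,\dots,X_D\subset X$, each of size $\lfloor n/(D+1)\rfloor$, and let $Y$ be the set of remaining generators. All these sets have at least $n/(2D+2)$ elements. We call occurrences of generators from $Y$ \emph{neutral}.

For $\xi\in\R^D$, let $\varphi_\xi\colon F(X)\to\R$ be equal to $\xi_i$ on $X_i$ and to $0$ on $Y$. Heights are defined for every $\varphi_\xi$ by the same formulas as before. The $\varphi_\xi$ which vanish on all $w_j$ form a subspace of $\Hom(G,\R)$ of dimension at least $D-m=4m+2$. We take $V$ inside this subspace.

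Set
$$\kappa=\frac1{8(D+1)^2},\qquad J=\frac8\kappa,\qquad K=\lfloor\epsilon n\rfloor,$$
where the constant $\epsilon>0$ is so small that
\begin{equation}\label{eps}
\frac{3mJK}{|Y|-1}\leqslant\frac1{4e^2}.
\end{equation}

Given the previous letters, a letter of $w_j$ equals $x^{\pm1}$ with probability at least $1/(2n)$. As $L\geqslant n^2$, the probability that some generator occurs less than twice in some $w_j$ is at most
\begin{equation}\label{twice}
mn(L+1)e^{-(n-1)/2}.
\end{equation}
Outside this event each $w_j$ has at least $2|Y|\geqslant K$ neutral occurrences.

Let $\theta_j(\xi)$ be the $K$--th largest of the heights of the neutral occurrences in $w_j$, counted with multiplicity. This is a continuous function of $\xi$. Let $I_j(\xi)$ be the set of neutral occurrences in $w_j$ of height at least $\theta_j(\xi)$, and put $I(\xi)=\bigcup_jI_j(\xi)$. Then $|I_j(\xi)|\geqslant K$. If a generator occurs exactly once in $I(\xi)$, then this occurrence is a $(\varphi_\xi,\theta(\xi))$--peak. So it suffices to find such an occurrence in $I_j(\xi)$ for every $j$ and every $\xi\neq0$.

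In the next two lemmas $\xi\neq0$ and $j$ are fixed, and the events considered include the condition that every $w_i$ has at least $K$ neutral occurrences.

\begin{lem}\label{size}
The probability that $|I_j(\xi)|>3JK$ is at most $Le^{-K}$.
\end{lem}

\begin{proof}
Fewer than $K$ neutral occurrences in $w_j$ are higher than $\theta_j(\xi)$. So in the event under consideration at least $2JK+1$ of them have height exactly $\theta_j(\xi)$. It is enough to fix a position $p$ and to bound by $e^{-K}$ the probability of the following event: $p$ is neutral, at least $2JK+1$ neutral occurrences from $p$ onwards have the same height as $p$, and fewer than $K$ neutral occurrences are higher than $p$.

Call the neutral occurrences from $p$ onwards which have the height of $p$ \emph{visits}. At the visits with numbers $1,3,\dots,2JK-1$ we make a trial. It succeeds if the next letter has positive value under $\varphi_\xi$ and the letter after that is neutral. Each trial is decided by the time the next one begins. Since some $\xi_i$ is nonzero, each trial succeeds with conditional probability at least
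$$\frac{|X_i|}{2n}\cdot\frac{2|Y|}{2n}\geqslant\kappa.$$
Different successes give different neutral occurrences higher than $p$. So the probability of our event is at most the probability that a binomial variable with parameters $JK$ and $\kappa$ is smaller than $K$. This variable has mean $8K$, and the Chernoff inequality gives the bound $e^{-K}$.
\end{proof}

\begin{lem}\label{unique}
The probability that $|I(\xi)|\leqslant3mJK$, while every generator which occurs in $I_j(\xi)$ occurs at least twice in $I(\xi)$, is at most $e^{-K}$.
\end{lem}

\begin{proof}
Condition on the positions of the neutral letters and on the values of all other letters. This determines the sets $I_i=I_i(\xi)$ and $I=I(\xi)$, and we may assume that $|I|\leqslant3mJK$. Given also the values of all other neutral letters, a neutral letter is uniformly distributed on a set of at least $2|Y|-2$ values.

Reveal the letters at $I\setminus I_j$, and then those at $I_j$ one at a time. Call a position of $I_j$ a \emph{repeat} if its generator has already been revealed in $I$. Whatever has been revealed so far, the next position is a repeat with probability at most $|I|/(|Y|-1)$, which is at most $1/(4e^2)$ by \eqref{eps}.

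In the event under consideration, each position of $I_j$ which is not a repeat is followed by a repeat with the same generator. So at least half of the $k=|I_j|$ positions are repeats. This has probability at most $2^k(4e^2)^{-k/2}=e^{-k}\leqslant e^{-K}$.
\end{proof}

The difference of two heights of neutral occurrences in one relator is the scalar product of $\xi$ with a vector from $\{-L,\dots,L\}^D$. Hence the sets $I_j(\xi)$ depend on $\xi$ only through the signs of these products. A family of $U$ linear forms on $\R^D$ has at most $(2U+1)^D$ sign patterns. With $U=(2L+1)^D$ this is at most $L^{C}$, for a constant $C$. Before the relators are drawn, choose one representative for each sign pattern of a nonzero $\xi$.

Apply Lemmas \ref{size} and \ref{unique} to all these representatives and all $j$, and add \eqref{twice}. We find that, for cyclically reduced relators, the hypothesis of Theorem \ref{criterion} fails with probability at most
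$$2^m\,m\,(L+1)\big(ne^{-(n-1)/2}+L^Ce^{-K}\big).$$
Since $K=\lfloor\epsilon n\rfloor$ and $L\leqslant e^{cn}$, this is at most $e^{-cn}$ if $c$ is small enough and $n$ is large. \qed

\end{document}
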